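# A scalar proof of global bifurcation for interfacial hydroelastic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global bifurcation theorem of Akers, Ambrose and Sulon for periodic interfacial hydroelastic waves, with or without mass. We solve the kinematic condition first. This leaves one equation for the tangent angle, whose linearization is a scalar Fourier multiplier. We also show that the alternative of unbounded wave speed can be deleted from the theorem.

## 1. The theorem

Fix $M,S,\tau>0$, $A\in[-1,1]$, $\tilde A\ge0$ and $\bar\gamma\in\mathbb R$. These are the period, the bending and tension parameters, the Atwood number, the mass parameter and the mean vortex sheet strength. Put $\ell=M/2\pi$ and $\omega=\pi\bar\gamma/M$. Write $\langle f\rangle$ for the mean of a $2\pi$-periodic function.

An odd $2\pi$-periodic tangent angle $\theta$ with $\langle\cos\theta\rangle>0$ determines
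$$\lambda=\frac1{\langle\cos\theta\rangle}\ge1,\qquad z(\alpha)=x+iy=\lambda\int_0^\alpha e^{i\theta},\qquad \sigma=\ell\lambda .$$
Then $z(\alpha+2\pi)=z(\alpha)+2\pi$. The interface is the curve $\ell z$. It has length $M\lambda$ per period and curvature $\kappa=\theta'/\sigma$. If $\gamma$ is the sheet strength, the jump in tangential velocity is $j=\gamma/\sigma$. Set
$$W^*(\alpha)=\frac1{2iM}\,\mathrm{PV}\!\int_0^{2\pi}\gamma(\beta)\cot\frac{z(\alpha)-z(\beta)}2\,d\beta,\qquad V=c\cos\theta-\operatorname{Re}(e^{i\theta}W^*).$$

A *wave* is a triple $(c,\theta,\gamma)$, with $\theta,\gamma$ smooth and periodic, $z$ injective, $\gamma$ even and $\langle\gamma\rangle=\bar\gamma$, that satisfies
$$\operatorname{Re}(ie^{i\theta}W^*)+c\sin\theta=0,\tag{1}$$
$$\frac S{\sigma^3}\Big(\theta''''+\frac32\theta'^2\theta''-\tau\sigma^2\theta''\Big)+2\tilde A(\cos\theta)'+2A\sigma\sin\theta+\Big(A\big(V^2+\tfrac14j^2\big)-Vj\Big)'=0.\tag{2}$$
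These are the traveling wave equations of [1, §2.2] and [2, §2.2]. The fixed-point system used there is obtained from them by applying the Hilbert transform and $\partial_\alpha^{-4}$. A wave is *nontrivial* if $\theta\neq0$.

Define
$$\mu(c)=2(c-A\omega)^2+2(1-A^2)\omega^2,\qquad m_k=\frac{Sk^3}{\ell^3}+\frac{S\tau k}{\ell}+\frac{2A\ell}k\quad(k=1,2,\dots).$$
Call $k$ *admissible* if $m_k>\min\mu$ and $m_l\ne m_k$ for all $l\ne k$. The equation $\mu(c)=m_k$ then has two simple roots $c_k^\pm$. These are the bifurcation speeds treated in [1]. Since $m_k$ eventually increases strictly to infinity, every large $k$ is admissible.

**Theorem.** *Let $k$ be admissible and let $c_0$ be $c_k^+$ or $c_k^-$. There is a connected set $\mathcal C$ of nontrivial waves, with the flat state $(c_0,0,\bar\gamma)$ in its closure, that has at least one of the following properties.*

- *(a) The length per period is unbounded on $\mathcal C$.*
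- *(b) The derivative $\kappa'$ of the curvature is unbounded in $L^2$ on $\mathcal C$.*
- *(c) The derivative $j'$ of the velocity jump is unbounded in $L^2$ on $\mathcal C$.*
- *(d) A sequence in $\mathcal C$ converges in $\mathbb R\times C^2\times C^1$ to a limit whose interface intersects itself.*
- *(e) Along a sequence in $\mathcal C$ the interfaces converge to the flat one, and the speeds have two subsequences with different finite limits.*

*Moreover, there are infinitely many distinct connected sets of nontrivial waves that each have one of these properties.*

### Previous results and what is new

The best previous result I know is the main theorem of Akers, Ambrose and Sulon [1]. It has the alternatives (a)–(e) and, when $A=\bar\gamma=0$, a further alternative (f) of unbounded speed. It builds on the gravity–capillary theorem of Ambrose, Strauss and Wright [5] and on the formulation of [3]. The sequel [2] treats two-dimensional kernels locally. I know of no other proof of the global theorem.

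The proof in [1] uses a coupled system for $(\theta,\gamma)$, made compact by substituting one equation into the other. It imports Birkhoff–Rott estimates from [4, 5]. It then computes crossing numbers for a matrix symbol, using computer algebra and the explicit roots of a cubic.

Two things are new here.

1. **Reduction to one equation.** Eliminating $\gamma$ removes the substitution, the matrix symbol, the cubic and the crossing-number calculation. No lemma of [1]–[5] is used.
2. **Removal of (f) for all parameters.** Lemma 3 does this, and it also repairs a step in the earlier proof. Section 3.3 of the arXiv version of [1] argues that, unless $A=\bar\gamma=0$, no sequence of solutions with bounded $(\theta,\gamma)$ has $|c|\to\infty$. That argument omits a constant of integration, and very small waves bifurcating at $c_k^\pm$, with $k\to\infty$, contradict its conclusion. One has to use connectedness.

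From [1, 4, 5] I keep two ideas: splitting off the Hilbert transform, and inverting the highest derivative. The second-kind integral equations below are classical potential theory; see [6] for their use in computing free-surface flows.

Apart from textbook analysis, the only tool is the following theorem of Crandall–Rabinowitz [7] and Rabinowitz [9]. See [10, Theorem 4.3] for its form on open sets.

**Bifurcation theorem.** *Let $X$ be a Banach space and $\mathcal O\subset\mathbb R\times X$ an open set containing $o=(c_0,0)$. Let $T:\mathcal O\to X$ be smooth and locally compact, with $T(c,0)=0$, and put $\Lambda_c=I-D_\theta T(c,0)$. Suppose that $\ker\Lambda_{c_0}=\mathbb Rv$ and $(\partial_c\Lambda_c)|_{c_0}v\notin\operatorname{ran}\Lambda_{c_0}$. Let $\mathcal S$ be the closure in $\mathcal O$ of $\{(c,\theta):\theta=T(c,\theta),\ \theta\ne0\}$. Then a neighborhood of $o$ in $\mathcal S$ is an open arc through $o$. The component of $o$ in $\mathcal S$ either is noncompact or contains a point $(c_1,0)\neq o$.*

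**Notation.** We write $\|\cdot\|$ for the $L^2$ norm over a period, $C^r$ for the periodic Hölder spaces, and $Pf=f-\langle f\rangle$. The periodic Hilbert transform is $H$, so $H\sin k\alpha=-\cos k\alpha$. For real $f$ of mean zero we use freely that
$$\|Hf\|=\|f\|\le\|f'\|,\qquad \|f\|_\infty^2\le2\|f\|\|f'\|,\qquad\|f'\|^2\le\|f\|\|f''\|.$$
Let $X$ be the space of odd real functions in $C^{5/4}$. A set of odd functions on which $\|\theta''\|$ is bounded is precompact in $X$. Put
$$U=\{\theta\in X:\ \langle\cos\theta\rangle>0,\ z\text{ is injective}\}.$$

## 2. Eliminating the sheet strength

For $\theta\in U$ define
$$Bf(\alpha)=\frac{z'(\alpha)}{2\pi i}\,\mathrm{PV}\!\int_0^{2\pi}f(\beta)\cot\frac{z(\alpha)-z(\beta)}2\,d\beta .$$
Then $Bj=2e^{i\theta}W^*$. So (1) says that $ce^{i\theta}-\frac12Bj$ is real, in which case it equals $V$.

Logarithmic differentiation gives $B=-iH+E$, where
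$$Ef(\alpha)=\frac1{\pi i}\int_0^{2\pi}\frac{Q_\alpha}{Q}\,f(\beta)\,d\beta,\qquad Q(\alpha,\beta)=\frac{\sin\frac12(z(\alpha)-z(\beta))}{\sin\frac12(\alpha-\beta)}.$$
The function $Q$ is $2\pi$-periodic in each variable. Let $\phi$ be the entire function $\phi(t)=t^{-1}\sin(t/2)$. For $t=\alpha-\beta\in(-2\pi,2\pi)$,
$$Q=D\,\frac{\phi(tD)}{\phi(t)},\qquad D=\int_0^1z'(\alpha-ut)\,du.\tag{3}$$
Let $r\ge5/4$ be a noninteger. Hölder spaces are Banach algebras, so (3) shows that $Q\in C^r$ depends smoothly on $\theta\in C^r$. Also, $z$ is injective exactly when $Q$ has no zero. Hence $U$ is open, and $E:C^0\to C^{r-1}$ is a bounded operator depending smoothly on $\theta\in U\cap C^r$.

Let $\Omega_+$ and $\Omega_-$ be the regions above and below $\Gamma=z(\mathbb R)$. For Hölder continuous $f$, the function
$$w_f(\zeta)=\frac\lambda{2\pi i}\int_0^{2\pi}f(\beta)\cot\frac{\zeta-z(\beta)}2\,d\beta$$
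is periodic and holomorphic in $\Omega_\pm$. By the Plemelj formulas it has continuous boundary values $w_f^\pm$, and
$$e^{i\theta}w_f^\pm=Bf\mp f,\qquad w_f(\pm i\infty)=\mp\lambda\langle f\rangle.\tag{4}$$
For $f=e^{i\theta}$, Cauchy's theorem gives $w_f=\mp1$ in $\Omega_\pm$. Hence $Be^{i\theta}=0$.

We use the following uniqueness principle.

**(U)** *Let $G$ be periodic and holomorphic in $\Omega_+$ or $\Omega_-$, continuous up to $\Gamma$, with a real limit at infinity. If $\operatorname{Re}(e^{i\theta}G)=0$ on $\Gamma$, then $G=0$.*

Indeed, $\int G\,d\zeta$ over one period of $\Gamma$ is purely imaginary, and it equals $2\pi$ times the limit. So both vanish. Thus $G$ decays exponentially and has a bounded periodic primitive. The real part of that primitive is constant on $\Gamma$, hence constant by the maximum principle.

**Lemma 1.** *For $\theta\in U$ there are real even functions $h_\pm$ with*
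$$h_\pm\pm Bh_\pm=e^{i\theta},\qquad\lambda\langle h_\pm\rangle=1.\tag{5}$$
*The maps $\theta\mapsto h_\pm$ are smooth from $U\cap C^r$ to $C^{r-1}$.*

Physically, $h_\pm$ is the speed along $\Gamma$ of the flow in $\Omega_\pm$ with unit velocity at infinity.

*Proof.* The operator $Kf=\operatorname{Re}Ef$ is compact on real continuous functions. Suppose that $f\pm Kf=a\cos\theta$ with $a\in\mathbb R$. Then $f$ is Hölder continuous and $Kf=\operatorname{Re}Bf$. By (4), principle (U) applies to $\pm w_f-a$ in $\Omega_\mp$. It gives
$$f\pm Bf=ae^{i\theta},\qquad\lambda\langle f\rangle=a.$$
If $a=0$, then $e^{i\theta}w_f^\pm=\mp2f$ is real and $w_f$ vanishes at infinity. Applying (U) to $iw_f$ in $\Omega_\pm$ gives $f=0$.

By the Fredholm alternative, $I\pm K$ is therefore invertible. The case $a=1$ shows that $h_\pm=(I\pm K)^{-1}\cos\theta$ satisfies (5). It depends smoothly on $\theta$ in $C^0$, and then in $C^{r-1}$ because $h_\pm=\cos\theta\mp Kh_\pm$. Finally, $Q(-\alpha,-\beta)=\overline{Q(\alpha,\beta)}$, so $K$ commutes with reflection and $h_\pm$ is even. ∎

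Now set
$$j=(\omega+c)h_++(\omega-c)h_-,\qquad\gamma=\sigma j.\tag{6}$$
By (5), $\langle\gamma\rangle=\bar\gamma$ and
$$ce^{i\theta}-\tfrac12Bj=\tfrac12(c+\omega)h_++\tfrac12(c-\omega)h_-.$$
The right side is real. So (1) holds, and $V\pm\frac12j=(c\pm\omega)h_\pm$. No other $j$ with the same mean solves (1): for the difference $f$ of two solutions, apply (U) to $iw_f$ on both sides of $\Gamma$.

**Lemma 2.** *For $\theta$ near $0$ in $X$,*
$$\|h_\pm-1\mp H\theta\|+\|h_\pm^2-1\mp2H\theta\|\lesssim\|\theta\|\,\|\theta'\|.$$

*Proof.* By (3), $\log Q=g(t,D)$, where $g$ is smooth on $\{|t|\le\pi,\ |D-1|\le\frac12\}$ and $g(t,1)=0$. Hence
$$|Q_\alpha/Q|\lesssim\|z'-1\|_\infty+\int_0^1|z''(\alpha-ut)|\,du.$$
The norm of $t\mapsto z''(\alpha-ut)$ in $L^2(-\pi,\pi)$ is at most $u^{-1/2}\lambda\|\theta'\|$. Therefore $\|Ef\|_\infty\lesssim\|\theta'\|\|f\|$.

Take $f=h_\pm-e^{i\theta}$. From (5) and $Be^{i\theta}=0$ we get $f=\mp Bf$. The real part of this identity is
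$$h_\pm-\cos\theta=\pm H\sin\theta\mp\operatorname{Re}Ef.\tag{7}$$
Thus $\|f\|\le2\|\theta\|+C\|\theta'\|\|f\|$, so $\|f\|\lesssim\|\theta\|$. Now (7) gives the first estimate, as well as $\|h_\pm-1\|\lesssim\|\theta\|$ and $\|h_\pm-1\|_\infty\lesssim\|\theta'\|$. The second estimate follows from $h^2-1=2(h-1)+(h-1)^2$. ∎

## 3. The scalar equation

Put $p_\pm=\frac12(1\mp A)(c\pm\omega)^2$, so that $2(p_++p_-)=\mu(c)$. Since $V\pm\frac12j=(c\pm\omega)h_\pm$,
$$A\big(V^2+\tfrac14j^2\big)-Vj=p_-h_-^2-p_+h_+^2.$$
Integrate (2) once and multiply by $\lambda^3$. The whole problem becomes
$$\frac S{\ell^3}\theta'''+N(c,\theta)=0,\tag{8}$$
where
$$N=P\Big[\frac S{2\ell^3}\theta'^3-\frac{S\tau}\ell\lambda^2\theta'+\lambda^3\big(2\tilde A\cos\theta+2A\ell y+p_-h_-^2-p_+h_+^2\big)\Big].$$
The function $N$ is even and has mean zero. So (8) is equivalent to
$$\theta=T(c,\theta):=-\ell^3S^{-1}\partial_\alpha^{-3}N(c,\theta),$$
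where $\partial_\alpha^{-1}$ denotes the primitive of mean zero.

By Lemma 1, $T$ maps $\mathbb R\times(U\cap C^r)$ smoothly into the odd functions in $C^{r+2}$. In particular, $T:\mathbb R\times U\to X$ is smooth and locally compact. Iterating, we see that fixed points are smooth and that all the $C^r$ topologies agree on the set of fixed points. By (6), we may identify that set with the set of waves.

By Lemma 2, $T(c,0)=0$, and the linearization of (8) at $\theta=0$ is
$$L_c\theta=\frac S{\ell^3}\theta'''-\frac{S\tau}\ell\theta'+2A\ell\,\partial_\alpha^{-1}\theta-\mu(c)H\theta .$$
Consequently
$$L_c\sin k\alpha=(\mu(c)-m_k)\cos k\alpha,\qquad\Lambda_c\sin k\alpha=\frac{\ell^3}{Sk^3}(m_k-\mu(c))\sin k\alpha.\tag{9}$$

## 4. The speed stays bounded

**Lemma 3.** *If $\lambda$, $\|\theta''\|$ and $\|j'\|$ are bounded on a connected set of nontrivial waves, then so is $c$.*

*Proof.* Suppose not. By connectedness, for every large $n$ the set contains a wave with $\mu(c)=\frac12(m_n+m_{n+1})$. For these waves $|c|\asymp n^{3/2}$, and $|\mu(c)-m_k|\gtrsim n^2$ for all $k$. So (9) gives
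$$\|L_c\theta\|\gtrsim n^2\|\theta\|.\tag{10}$$
Here and below, constants are independent of $n$. We shall prove that $\|L_c\theta\|\lesssim n^{3/2}\|\theta\|$. Since $\theta\ne0$, this contradicts (10) for large $n$.

*Step 1: $\theta\to0$ in $X$.* The functions $j$ are uniformly bounded, because $\langle j\rangle=2\omega/\lambda$. Equation (1) reads $2c\sin\theta=\operatorname{Im}Bj$. Integrating it gives
$$\frac{2\pi c}\lambda\,y(\alpha)+\int_0^{2\pi}j(\beta)\log\Big|\sin\frac{z(\alpha)-z(\beta)}2\Big|\,d\beta=\text{const}.$$
The integral is uniformly bounded. To see this, use the bound on $\theta'$ to split $[0,2\pi]$ into boundedly many intervals on which $\theta$ varies by at most $1$. On each of them $|z(\beta)-z(\beta')|\ge\frac12|\beta-\beta'|$, so the logarithmic singularities have uniformly bounded integrals.

Since $y(0)=0$, it follows that $y\to0$ uniformly. Every limit point of the precompact sequence of angles therefore has $\sin\theta=0$. Being odd and continuous, it is zero.

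*Step 2: $\|\theta'\|\lesssim1/|c|$.* By (6) and Lemma 2,
$$j=2\omega+2cH\theta+R,\qquad\|R\|\lesssim|c|\,\|\theta\|\,\|\theta'\|.$$
Applying $P$ gives $2|c|\|\theta\|\le\|j'\|+\|R\|$. Since $\|\theta'\|\to0$, we obtain $|c|\|\theta\|\lesssim1$, and hence $\|R\|\lesssim\|\theta'\|$. Now multiply the formula for $j$ by $H\theta''$ and integrate by parts:
$$2|c|\,\|\theta'\|^2\le\|j'\|\,\|\theta'\|+\|R\|\,\|\theta''\|\lesssim\|\theta'\|.$$

*Step 3.* Subtract the left side of (8) from $L_c\theta$. We have $\lambda-1\lesssim\|\theta\|^2$ and $\|y\|+\|P\cos\theta\|\lesssim\|\theta\|$. The cubic term satisfies
$$\|\theta'^3\|\le2\|\theta'\|^2\|\theta''\|\le2\|\theta\|\|\theta''\|^2\lesssim\|\theta\|.$$
Using Lemma 2 for the terms $p_\pm h_\pm^2$, and then Step 2, we obtain
$$\|L_c\theta\|\lesssim(1+c^2\|\theta'\|)\,\|\theta\|\lesssim n^{3/2}\|\theta\|.\qquad∎$$

## 5. Proof of the theorem

Let $c_0=c_k^\pm$ and $o=(c_0,0)$. By (9), the kernel of $\Lambda_{c_0}$ is spanned by $\sin k\alpha$. This function is not in the range, and $\mu'(c_0)\ne0$. So the hypotheses of the bifurcation theorem hold.

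Choose an open interval $J\ni c_0$ such that $\Lambda_c$ is invertible for $c\in J\setminus\{c_0\}$. Apply the bifurcation theorem on the open set
$$\mathcal O=\{(c,\theta)\in\mathbb R\times U:\ \theta\ne0\ \text{ or }\ c\in J\}.$$
By the implicit function theorem, $o$ is the only point of $\mathcal S$ with $\theta=0$. So its component $\Sigma$ is noncompact.

Every nonempty relatively open and closed subset of $\Sigma\setminus\{o\}$ accumulates at $o$, because $\Sigma$ is connected. It therefore contains one of the two halves of the local arc. Hence $\Sigma\setminus\{o\}$ has at most two components, and each accumulates at $o$. For one of them, which we call $\mathcal C$, the set $\mathcal C\cup\{o\}$ is noncompact. This set is closed in $\mathcal O$, so some sequence $(c_n,\theta_n)\in\mathcal C$ has no limit point in $\mathcal O$.

Suppose that (a), (b) and (c) all fail. Then $\lambda$, $\|\theta''\|$ and $\|j'\|$ are bounded on $\mathcal C$, and so is $c$ by Lemma 3. Along a subsequence,
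$$(c_n,\theta_n,\gamma_n)\to(c_*,\theta_*,\gamma_*)\quad\text{in }\mathbb R\times X\times C^0,\qquad\langle\cos\theta_*\rangle>0.$$
Since $(c_*,\theta_*)\notin\mathcal O$, there are two possibilities.

- The limiting curve is not injective. This is (d). Section 6 shows that the convergence automatically holds in the stated norm.
- We have $\theta_*=0$ and $c_*\notin J$. Interlacing our sequence with one in $\mathcal C$ that tends to $o$ gives (e).

To get infinitely many distinct sets, apply the result with $(M/m,\bar\gamma/m)$ in place of $(M,\bar\gamma)$, for $m=1,2,\dots$. The substitution $(\theta,\gamma)\mapsto(\theta(m\,\cdot),m\gamma(m\,\cdot))$ only reparametrizes a wave. It produces a connected set for $(M,\bar\gamma)$ that has one of (a)–(e), and whose interfaces all have period $M/m$. A nonflat interface has period $M/m$ for only finitely many $m$, so infinitely many of these sets are distinct. ∎

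## 6. The norm in alternative (d)

The main theorem of [1] names no topology in (d), but its proof works with $(\theta,\gamma)\in H^2\times H^1$. The following lemma is needed only to match that reading.

**Lemma 4.** *If $\lambda$ and $\|\theta''\|$ are bounded on a set of smooth $\theta\in U$, then $h_\pm$ are bounded in $C^{3/2}$ on that set.*

Given the lemma, (6) bounds $\gamma_n$ in $C^{3/2}$ and (8) bounds $\theta_n$ in $C^3$. So the sequence in Section 5 converges in $\mathbb R\times C^2\times C^1$.

*Proof.* Write $h=h_\pm$ and $\Omega=\Omega_\pm$. Let $\psi$ be the imaginary part of the primitive of $\frac12(1\mp w_h)$ in $\Omega$ that vanishes at $0$. By (4) and (5), $\psi$ vanishes on $\Gamma$ and has upward normal derivative $h$. Also $\psi-\operatorname{Im}\zeta$ is bounded, so $|\psi-\operatorname{Im}\zeta|\le\|y\|_\infty$ by the maximum principle.

Fix $q\in\Gamma$. Use orthonormal coordinates $(\xi,\eta)$ centered at $q$, with the $\eta$-axis along the normal into $\Omega$. Let $d=d(q)$ be the smaller of a small fixed constant $d_0$ and the first $\eta>0$, if any, with $(0,\eta)\in\Gamma$.

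The curvature is bounded. So over $|\xi|\le\sqrt d$, the arc through $q$ is a graph of slope $O(\sqrt d)$ and height $O(d)$. The same holds for every arc of $\Gamma$ passing within distance $d$ of $q$, since a steeper arc would cross the first one. Let $\Delta$ be the part of the disc of radius $d/2$ about $q$ that lies above the first graph. Then $\Delta\subset\Omega$, because an arc meeting $\Delta$ would meet the $\eta$-axis at a height in $(0,d)$.

We claim that $|\psi|\lesssim d^3$ on $\Delta$. This is clear if $d=d_0$. Otherwise the graphs through $q$ and $(0,d)$ bound a channel over $|\xi|\le\sqrt d$. It contains $\Delta$ and lies in $|\eta|\le\delta$, where $\delta$ is a fixed multiple of $d$. On the part of $\Omega$ in this channel, the maximum principle gives
$$|\psi|\lesssim\frac{\cosh(\xi/\delta)\cos(\eta/\delta)}{\cosh(\sqrt d/\delta)},$$
which proves the claim.

The curves are bounded in $C^{5/2}$. The boundary Schauder estimate [8, Corollary 6.7], rescaled to $\Delta$, therefore gives
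$$|\nabla\psi|\lesssim d^2,\qquad|\nabla^2\psi|\lesssim d,\qquad[\nabla^2\psi]_{1/2}\lesssim d^{1/2}$$
within distance $d/4$ of $q$. Hence $|h'(q)|\lesssim d(q)$, and $h'$ has bounded $\frac12$-Hölder seminorm within arc distance $d(q)/4$ of $q$. For two points at arc distance $s>\frac14\max(d(q_1),d(q_2))$, the first of these bounds gives $|h'(q_1)-h'(q_2)|\lesssim\min(s,1)\le s^{1/2}$. So $h$ is bounded in $C^{3/2}$. ∎
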